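\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\title{Thermodynamic Inequalities for Fractional Exclusion Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy and heat capacity of an ideal gas with Haldane's exclusion
statistics are known not to depend on the statistics parameter $g$ when the
density of states is constant. We show what replaces this identity for other
spectra, at every temperature and every $g>0$. The entropy increases
(decreases) with $g$ at all temperatures if and only if the density of states
increases (decreases) with energy. For a dispersion $p^\sigma$ in $D$
dimensions we bound this dependence optimally from both sides. For $D>\sigma$
we prove that the heat capacity at fixed entropy strictly decreases with $g$,
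and that it is monotonic in temperature if and only if $g\geq 1/2$.
\end{abstract}

\maketitle

In fractional exclusion statistics (FES), each particle added to a system
takes $g$ single-particle states away from the others \cite{Hal}. Bosons have
$g=0$ and fermions have $g=1$. In the ideal FES gas \cite{Wu,I1}, a level of
energy $\ve$ has grand partition function $e^u$ and mean occupation $n$, where
\begin{equation}
x\equiv\frac{\mu-\ve}{T}=gu+\ln(1-e^{-u}),\qquad
\frac1n=g+\frac{1}{e^u-1}
\label{occ}
\end{equation}
and we have set $k_{\rm B}=1$. Isakov, Arovas, Myrheim and Polychronakos
\cite{IAMP}, following Nayak and Wilczek \cite{NW}, expanded the
thermodynamics of this gas at low temperature and at low density. For a
constant density of states they found the equation of state exactly, and
showed that $g$ drops out of the entropy and the heat capacity. This
generalizes May's result for bosons and fermions in two dimensions \cite{May}.
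The equivalence was later extended to several species \cite{IM} and explained
microscopically \cite{Ang}.

For other spectra, series expansions and parametric formulas are available
\cite{IAMP,JSSB,YLP,Igu,SS}, and the region between the two limits has been
explored numerically. Aoyama \cite{Aoy} found that in three dimensions the
heat capacity rises with $g$ at low temperature and falls with $g$ at high
temperature. Potter, M\"uller and Karbach \cite{PMK} plotted it for
nonrelativistic gases in one to five dimensions with $0\leq g\leq1$. They
observed that above two dimensions only the curves with $g<1/2$ have a
maximum. To our knowledge, no such trend has been proved for general $g$
beyond the range of the expansions.

In this paper we extend the identity of Ref.~\cite{IAMP} to inequalities that
hold at all temperatures and all $g>0$. Let $\rho$, $S$ and $C$ be the
particle number, entropy and isochoric heat capacity per unit volume, and let
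$s=S/\rho$ and $c=C/\rho$. For particles with dispersion
$\ve\propto p^\sigma$ in $D$ dimensions, write $\alpha=D/\sigma$ and
$\theta=1-\sigma/D$. Keeping $\rho$ fixed, we prove the following.
\begin{enumerate}
\item[(i)] For a general density of states $G(\ve)$, the entropy is
nondecreasing (nonincreasing) in $g$ at all $T$ if and only if $G$ is
nondecreasing (nonincreasing). It is then strictly monotonic at every $T>0$,
unless $G$ is constant.
\item[(ii)] For $D>\sigma$ and $g_1<g_2$,
\begin{equation}
S(T;g_1)<S(T;g_2)<S\bigl((g_2/g_1)^{\theta}\,T;g_1\bigr).
\label{bounds}
\end{equation}
For $D<\sigma$ both inequalities are reversed. The factors $1$ and
$(g_2/g_1)^\theta$ multiplying $T$ are optimal.
\item[(iii)] For $D>\sigma$, $(\partial c/\partial g)_s<0$ at every $s>0$.
\item[(iv)] For $D>\sigma$ and $g\geq1/2$, $c$ increases strictly with $T$ and
stays below the classical value $\alpha$. For $D>\sigma$ and $g<1/2$, it has a
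maximum above $\alpha$, whose height strictly decreases with $g$.
\end{enumerate}
At $D=\sigma$ the two bounds in (\ref{bounds}) merge into the known identity.
Statement (iv) proves the above observation of Ref.~\cite{PMK}, for all real
$\alpha>1$ and with no upper limit on $g$. The proofs rest on two exact
formulas, which express $\partial S/\partial g$ and $C$ through the flow of
particles to higher energies as the gas is heated. A correlation inequality
then shows how this flow moves with temperature.

{\it General Relations} --- We take $G(\ve)$ to be positive, right-continuous
and locally of bounded variation for $\ve>0$. We assume that
$K(\ve)=\int_0^\ve G\,d\ve'$ is finite and tends to infinity, and that $G$ and
$1/G$ are bounded by a power of $\ve$ at large $\ve$. Energy integrals run
over $(0,\infty)$ unless limits are shown, and $y=\mu/T$.

Regarding $u$ and $n$ as functions of $x$, we have from Eq.~(\ref{occ})
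\begin{equation}
u'=n,\qquad n'=\frac{n^3e^u}{(e^u-1)^2}>0,\qquad
\Bigl(\frac{\partial u}{\partial g}\Bigr)_{\!x}=-un .
\label{derivs}
\end{equation}
The occupation rises from $0$ to $1/g$. The functions $u$, $n$ and $n'$ behave
as $e^x$ for $x\to-\infty$, while $n'=O(e^{-x/g})$ for $x\to+\infty$. The
pressure, density and entropy are
\begin{equation}
P=T\!\int Gu\,d\ve,\qquad \rho=\int Gn\,d\ve,\qquad
S=\int G\,(u-xn)\,d\ve=\int Gn\,\psi(u)\,d\ve ,
\label{PNS}
\end{equation}
where $\psi(u)=u/(e^u-1)-\ln(1-e^{-u})$. Thus $\mu$ is a smooth function of
$\rho$, $T$ and $g$, and the exponential decay at large $\ve$ allows
differentiation under the integrals.

Let a dot denote $\partial/\partial T$ at fixed $\rho$, $g$ and $\ve$. The
number of particles that cross the energy $\ve$ upwards, per unit volume and
unit rise in temperature, is
\begin{equation}
Q(\ve)=\int_\ve^\infty G\,\dot n\,d\ve' .
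\label{Q}
\end{equation}
It vanishes at $\ve=0$, because $\rho$ is fixed, and it decays exponentially
at large $\ve$. Hence
\begin{equation}
C=\int \ve\,G\,\dot n\,d\ve=\int Q\,d\ve .
\label{CQ}
\end{equation}
To see that $Q$ is positive, introduce the weight $\nu(x)=G(\mu-Tx)\,n'(x)$
for $x<y$, with $\nu=0$ otherwise. Since $T\dot n=n'(x)(\dot\mu-x)$, the
condition $Q(0)=0$ says that $\dot\mu$ is the mean of $x$ under $\nu$.
Therefore
\begin{equation}
Q=\int_{-\infty}^x(\dot\mu-x_1)\,\nu(x_1)\,dx_1
=\frac{1}{\int\nu\,dx}\iint\limits_{x_1<x<x_2}(x_2-x_1)\,
\nu(x_1)\nu(x_2)\,dx_1dx_2 .
\label{pair}
\end{equation}
In the last step we wrote out the mean as an integral over $x_2$, and the
region $x_2<x$ cancelled by antisymmetry. Thus $Q>0$ for every $\ve>0$.

Next put $\phi=Tu=\int_\ve^\infty n\,d\ve'$. Using
$\dot n=-G^{-1}\partial_\ve Q$ and integrating by parts, we get
\begin{equation}
R(\ve)\equiv\frac{Q}{G}-\dot\phi
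=\int_\ve^\infty Q\;d\Bigl(-\frac1G\Bigr),
\label{R}
\end{equation}
a Stieltjes integral to which only the variation of $G$ contributes.

The free energy density $F=\mu\rho-P$ satisfies
$(\partial_gF)_{\rho,T}=-(\partial_gP)_{\mu,T}=\int Gn\phi\,d\ve$, by
Eq.~(\ref{derivs}). We differentiate in $T$ and use
$\int G\dot n\,\phi\,d\ve=\int Q\,\partial_\ve\phi\,d\ve=-\int Qn\,d\ve$.
This gives the first formula,
\begin{equation}
\Bigl(\frac{\partial S}{\partial g}\Bigr)_{\!\rho,T}
=-\int G\,(\dot n\phi+n\dot\phi)\,d\ve=\int Gn\,R\,d\ve .
\label{dSdg}
\end{equation}

For the second formula we differentiate $S$ in Eq.~(\ref{PNS}). Here
$T\dot u=\dot\phi-u$, and an integration by parts gives
$T\int G\dot n\,\psi\,d\ve=-\int Qn\,(d\psi/du)\,d\ve$. Hence
\[
T\dot S=-\int Gn\,\frac{d\psi}{du}\,(u+R)\,d\ve .
\]
Since $-d\psi/du=ue^u/(e^u-1)^2$, this reads
\begin{equation}
C=\int Gn\,\cE\,d\ve+\int Gh\,R\,d\ve ,
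\label{C}
\end{equation}
where
\begin{equation}
\cE=\Bigl(\frac{u/2}{\sinh(u/2)}\Bigr)^{2},\qquad
h=\frac{n\,\cE}{u}=\frac{u/\sinh u}{1+(2g-1)\tanh(u/2)} .
\label{Eh}
\end{equation}
Note that $0<\cE<1$ and $h>0$, and that $h$ is bounded.

For constant $G$ we have $R=0$. Equations (\ref{dSdg}) and (\ref{C}) then
reduce to $\partial_gS=0$ and $C=GT\int_0^{\rho/GT}\cE\,du$, in agreement with
Ref.~\cite{IAMP}.

{\it Entropy} --- If $G$ is nondecreasing, then $d(-1/G)$ is a positive
measure, so $R\geq0$. Unless $G$ is constant, $R>0$ for small $\ve$, because
$Q>0$. Equation (\ref{dSdg}) then gives $\partial_gS>0$. For nonincreasing $G$
these signs are reversed. In that case Eq.~(\ref{C}) also gives $c<1$, for all
$g$ and $T$.

The converse follows from the low temperature limit. As $T\to0$, the chemical
potential tends to the solution $\mu_0$ of $K(\mu_0)=g\rho$. In
\[
\frac ST=\int_{-\infty}^y G(\mu-Tx)\,n\psi\,dx
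\]
the factor $n\psi$ decays exponentially for $x\to\pm\infty$, and its total
integral is $\int_0^\infty\psi\,du=\pi^2/3$. Energies below $\mu_0/2$ make an
exponentially small contribution, and dominated convergence applies to the
rest. If $G$ is continuous at $\mu_0$, we obtain Sommerfeld's law,
\begin{equation}
\lim_{T\to0}\frac ST=\frac{\pi^2}{3}\,G(\mu_0).
\label{Som}
\end{equation}
As $g$ grows from $0$ to $\infty$, so does $\mu_0$. If $S$ is monotonic in $g$
at all $T$, then $G$ is monotonic in the same direction on its points of
continuity, and hence everywhere. This proves (i).

{\it Gas with Power-Law Density of States} --- For $\ve\propto p^\sigma$ we
have $K=\Delta\,\ve^\alpha$ with a constant $\Delta$, and
$d(-1/G)=\theta\,d\ve/K$. Given a bounded function $f(x)$, let $\hat f$ be its
average over all levels below $\ve$,
\begin{equation}
\hat f(x,y)=\frac1K\int_0^\ve Gf\,d\ve'
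=\alpha\int_0^1r^{\alpha-1}f\bigl(rx+(1-r)y\bigr)\,dr .
\label{hat}
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote the average over $\ve$ with the
probability density $Q/C$. Inserting Eq.~(\ref{R}) and exchanging the order of
integration gives $\int GfR\,d\ve=\theta C\langle\hat f\rangle$. Equations
(\ref{dSdg}) and (\ref{C}) become
\begin{align}
\gamma&\equiv-\Bigl(\frac{\partial\ln T}{\partial\ln g}\Bigr)_{\!s,\rho}
=\frac{g}{C}\Bigl(\frac{\partial S}{\partial g}\Bigr)_{\!\rho,T}
=\theta\,\langle g\hat n\rangle ,
\label{gamma}\\
c&=\frac{\bar\cE}{1-\theta\,\langle\hat h\rangle},\qquad
\bar\cE=\frac1\rho\int Gn\,\cE\,d\ve .
\label{c}
\end{align}
By scaling, $s$, $c$ and $\gamma$ are smooth functions of $y$ and $g$ alone,
while $\rho/T^\alpha$ is a function of $y$ and $g$ with positive
$y$ derivative. As $T$ rises from $0$ to $\infty$ at fixed $\rho$, $y$ falls
from $\infty$ to $-\infty$ and $s$ rises from $0$ to $\infty$. We may
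therefore use $(s,g)$ as coordinates, with $(\partial s/\partial y)_g<0$.

Because $0<gn<1$, Eq.~(\ref{gamma}) places $\gamma$ strictly between $0$ and
$\theta$ when $\theta\neq0$. We integrate along a line of constant $s$. Two
gases with $g_1<g_2$ and equal density and entropy then have temperatures
related by
\begin{equation}
T_1=(g_2/g_1)^{\kappa}\,T_2,\qquad 0<\kappa/\theta<1 .
\label{adiabat}
\end{equation}
Since $S$ increases with $T$, this is equivalent to the inequalities in (ii).

Both ends of the range are approached. For $s\to0$, Eq.~(\ref{Som}) and
$G(\mu_0)\propto(g\rho)^\theta$ give $\kappa\to\theta$. For $s\to\infty$, the
entropy approaches that of the Boltzmann gas, which does not involve $g$, so
$\kappa\to0$. This completes the proof of (ii).

{\it Examples} --- For nonrelativistic particles in three dimensions,
$\theta=1/3$. An adiabatic increase of $g$ always cools the gas, and it lowers
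the temperature by less than a factor $(g_2/g_1)^{1/3}$. In particular,
contrary to a remark in Ref.~\cite{Aoy}, the entropy does not reverse its
dependence on $g$ where the heat capacity does.

The Sutherland model \cite{Suth}, with pair interaction proportional to
$g(g-1)/r^2$, has the thermodynamics of the FES gas with $D=1$ and $\sigma=2$
\cite{BW,Ha}. Here $\theta=-1$. Its entropy therefore decreases strictly with
$g$ at every temperature. An adiabatic increase of $g$ gives
$T_1<T_2<(g_2/g_1)T_1$, and the heat capacity is always less than $k_{\rm B}$
per particle.

In a quasi-two-dimensional layer, each subband adds an upward step to $G$. By
(i), one excited subband is enough to make the entropy increase strictly with
$g$ at every $T>0$.

{\it Heat Capacity at Fixed Entropy} --- For $\theta\neq0$, the difference
$S(T;g_2)-S(T;g_1)$ vanishes at $T=0$ and $T=\infty$ but not in between. Its
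temperature derivative must take both signs. The heat capacity curves thus
have to cross, as seen in Ref.~\cite{Aoy}, and they cannot be ordered at equal
temperature. We now show that they are ordered at equal entropy. From here on
$\alpha>1$.

We need the following inequality. If $f$ is bounded and $f'>0$, then at fixed
$g$
\begin{equation}
\frac{d}{dy}\langle\hat f\rangle\;\geq\;
\Bigl\langle\frac{\partial\hat f}{\partial y}\Bigr\rangle\;>\;0
\label{key}
\end{equation}
wherever the derivative on the left exists. In our two applications it exists
everywhere, by Eqs.~(\ref{gamma}) and (\ref{c}).

To prove (\ref{key}), we first rewrite the average using Eq.~(\ref{pair}):
\begin{equation}
\langle\hat f\rangle_y
=\M_y\Bigl[\frac{1}{x_2-x_1}\int_{x_1}^{x_2}\hat f(x,y)\,dx\Bigr].
\label{zerobias}
\end{equation}
Here $\M_y$ is the mean over pairs $x_1<x_2$ with probability density
proportional to
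\begin{equation}
(x_2-x_1)^2\,\nu_y(x_1)\,\nu_y(x_2),\qquad
\nu_y(x)=(y-x)_+^{\alpha-1}\,n'(x),
\label{pairdens}
\end{equation}
and $t_+=\max(t,0)$. Equation (\ref{zerobias}) is the representation of the
zero-bias transform of $\nu_y$ given by Goldstein and Reinert \cite{GR}.

Take $\tilde y>y$, and let $A(x_1,x_2)$ be the mean of
$\hat f(\,\cdot\,,\tilde y)$ over $[x_1,x_2]$. By Eq.~(\ref{hat}), $\hat f$
increases with $x$, so $A$ increases in both arguments. The densities
(\ref{pairdens}) at $y$ and $\tilde y$ are related by
\begin{equation}
\M_y[A]=\frac{\M_{\tilde y}[AB]}{\M_{\tilde y}[B]},\qquad
B=\prod_{j=1}^2\Bigl(\frac{(y-x_j)_+}{\tilde y-x_j}\Bigr)^{\alpha-1}.
\label{AB}
\end{equation}
Since $\alpha>1$, the function $B$ is bounded and nonincreasing in both
arguments. We claim that
\begin{equation}
\M_{\tilde y}[AB]\leq\M_{\tilde y}[A]\;\M_{\tilde y}[B].
\label{fkg}
\end{equation}
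This is a two-variable case of the FKG inequality \cite{FKG,KR}, and we
include its standard proof. It uses only Chebyshev's inequality: a
nondecreasing and a nonincreasing function of one random variable have
nonpositive covariance.

Given $x_1$, the density of $x_2$ is proportional to
$(x_2-x_1)_+^2\,\nu_{\tilde y}(x_2)$. Raising $x_1$ to $x_1^*$ multiplies it by
$(x_2-x_1^*)_+^2/(x_2-x_1)^2$, which is nondecreasing in $x_2$. By Chebyshev's
inequality, this cannot lower the mean of a nondecreasing function of $x_2$.
It follows that the conditional mean $\M_{\tilde y}[A|x_1]$ is nondecreasing
in $x_1$, and that $\M_{\tilde y}[B|x_1]$ is nonincreasing. Chebyshev's
inequality in $x_2$ gives
\[
\M_{\tilde y}[AB|x_1]\leq\M_{\tilde y}[A|x_1]\;\M_{\tilde y}[B|x_1].
\]
Averaging over $x_1$ and applying it once more gives (\ref{fkg}).

Equations (\ref{AB}) and (\ref{fkg}) yield $\M_y[A]\leq\M_{\tilde y}[A]$, and
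so
\[
\langle\hat f(\,\cdot\,,\tilde y)\rangle_{\tilde y}
-\langle\hat f(\,\cdot\,,y)\rangle_y\;\geq\;
\langle\hat f(\,\cdot\,,\tilde y)-\hat f(\,\cdot\,,y)\rangle_y .
\]
The function averaged on the right is positive, by Eq.~(\ref{hat}). We divide
by $\tilde y-y$ and let $\tilde y\to y$. Fatou's lemma then gives the first
inequality in (\ref{key}). The second holds because
$\partial_y\hat f=\alpha\int_0^1r^{\alpha-1}(1-r)f'\,dr>0$.

We now apply (\ref{key}) with $f=n$. By Eq.~(\ref{gamma}),
$\partial\gamma/\partial y>0$, and hence $(\partial\gamma/\partial s)_g<0$. At
fixed $\rho$, the partial derivatives of $\ln T(s,g)$ are $1/c$ and
$-\gamma/g$. Equating its mixed derivatives, we find
\begin{equation}
\Bigl(\frac{\partial c}{\partial g}\Bigr)_{\!s}
=\frac{c^2}{g}\Bigl(\frac{\partial\gamma}{\partial s}\Bigr)_{\!g}<0 ,
\label{main}
\end{equation}
which is (iii). It follows also that the exponent $\kappa$ in
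Eq.~(\ref{adiabat}) falls strictly from $\theta$ to $0$ as $s$ increases.

As a check, eliminating $T$ from the low temperature series of
Ref.~\cite{IAMP} gives
\begin{equation}
c=s+\frac{27\,\zeta(3)}{\pi^4}\,\theta\,\Bigl(\frac1g-1\Bigr)s^2+\ldots ,
\end{equation}
whose leading $g$-dependent term has the required sign.

{\it The Heat Capacity Maximum} --- Let $g\geq1/2$. In Eq.~(\ref{Eh}), the
numerator of $h$ has a negative derivative in $u$, and the denominator is
nondecreasing and at least $1$. Thus $0<h<1$ and $h'<0$. Applying (\ref{key})
with $f=-h$, we see that the denominator in Eq.~(\ref{c}) increases strictly
with $y$. It also exceeds $1-\theta=1/\alpha$.

The numerator $\bar\cE$ is the mean of the decreasing function $\cE(u(x))$
with weight $(y-x)_+^{\alpha-1}n(x)$. Lowering $y$ multiplies this weight by a
nonincreasing function of $x$, as in Eq.~(\ref{AB}). By Chebyshev's
inequality, $\bar\cE$ is therefore nonincreasing in $y$. Since also
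$\bar\cE<1$, we conclude that
\begin{equation}
\Bigl(\frac{\partial c}{\partial T}\Bigr)_{\!\rho}>0,\qquad c<\frac D\sigma
\qquad\quad(D>\sigma,\ \ g\geq\tfrac12).
\label{mono}
\end{equation}

For $g<1/2$ we use the known virial expansion \cite{IAMP}. In terms of
$\eta=\rho/[\Delta\,\Gamma(1+\alpha)\,T^\alpha]$, it gives
\begin{equation}
\frac c\alpha=1+(1-\alpha)\,2^{-\alpha}\bigl(g-\tfrac12\bigr)\,\eta+O(\eta^2).
\label{virial}
\end{equation}
Hence $c$ tends to $\alpha$ from above as $T\to\infty$. It tends to $0$ as
$T\to0$, so it attains a largest value $c_{\max}(g)>\alpha$ at some finite
entropy $s_*(g)$. For $g_1<g_2<1/2$, Eq.~(\ref{main}) gives
\begin{equation}
c_{\max}(g_1)\geq c\bigl(s_*(g_2),g_1\bigr)
>c\bigl(s_*(g_2),g_2\bigr)=c_{\max}(g_2).
\end{equation}
This completes the proof of (iv). The height of the maximum, when there is
one, thus determines $g$ uniquely.

The proofs of (iii) and (iv) use $D>\sigma$ in an essential way, through the
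monotonicity of $B$. One might expect the mirror image of (iv) for $D<\sigma$,
with a maximum only for $g>1/2$, as observed for $\alpha=1/2$ in
Ref.~\cite{PMK}. This fails in general. At $g=1/2$, the third virial
coefficient \cite{IAMP} gives
\[
\frac c\alpha=1+\frac{1-2\alpha}{12}\,3^{-\alpha}\eta^2+\ldots ,
\]
so there is a maximum whenever $\alpha<1/2$. We have not determined the shape
of the heat capacity for $D<\sigma$. Nor have we shown that the maximum in
(iv) is the only local maximum.

In conclusion, the statistics independence found for a constant density of
states is the case of equality in a set of inequalities valid at all
temperatures. For any monotonic density of states, the entropy varies with $g$
in the same direction as the density of states varies with energy. For power
laws, this variation is confined between the optimal bounds (\ref{bounds}).
For $D>\sigma$, the heat capacities of all ideal FES gases with $g>0$ are
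strictly ordered at equal entropy per particle, and the semion value $g=1/2$
is the exact threshold at which the maximum disappears.

\end{document}
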